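\documentclass[reqno,oneside]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\dd}{\,\mathrm{d}}
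\newcommand{\res}{\,\llcorner\,}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[Quasi-static crack growth in disordered networks]{Atomistic-to-continuum convergence for quasi-static crack growth in disordered networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a stationary ergodic network of atoms in $\R^d$ with scalar displacements, irreversibly breaking bonds, and time-dependent boundary data. Bonds may have unbounded range and may couple more than two atoms. Their coefficients are subject to moment conditions only, and the network is merely assumed to be connected. We show that the incremental evolutions converge almost surely to a Francfort--Marigo crack evolution with coercive densities if and only if the effective toughness of the network is positive in every direction. This extends a theorem of Friedrich and Seutter for the planar triangular lattice to periodic crystals with optimal decay of the interactions, and to diluted lattices and Poisson networks in the whole supercritical regime. We also determine the exact range of admissible damage thresholds.
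\end{abstract}
\maketitle

\section{Introduction}

In the variational theory of brittle fracture of {\sc Francfort and Marigo} \cite{FrMa}, a crack evolution is determined by three requirements: cracks do not heal, no enlargement of the crack lowers the sum of elastic and surface energy, and the change of this sum equals the work of the loading. Existence of such evolutions was proved in \cite{FL,DFT}. They have since been obtained as limits of heterogeneous continua with uniformly coercive energies \cite{GP}, of cohesive models \cite{Gia}, of geometrically nonlinear models \cite{FSS}, and of numerical schemes, recent examples being \cite{CFS,DF}.

The derivation of the theory from systems of particles is much better understood for static problems. Griffith-type energies arise as $\Gamma$-limits of lattice systems with multi-body and long-range interactions \cite{BBC}, and of energies on random point sets without clusters or large holes \cite{Ruf}. Poisson or independent samples have been treated for spin systems in the plane \cite{BP} and for graphs of diverging degree \cite{CCS}.

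For evolutions, the closest earlier result, and the starting point of this paper, is due to {\sc Friedrich and Seutter} \cite{FS}. They consider identical nearest-neighbor springs on the planar triangular lattice under anti-plane shear. Following \cite{BFS}, a spring remembers its maximal elongation once this has exceeded a fixed threshold $R$. They prove that the time-discrete evolutions converge to a Francfort--Marigo evolution. Their proof relies on interpolations on the lattice triangles, and they leave the extension to long-range and multi-body interactions open.

We keep their memory mechanism and their scalar kinematics, and replace the triangular lattice by a stationary ergodic network in any dimension. This class contains the diluted and random-strength lattices used in the statistical physics of fracture \cite{ANZ}. Atoms may cluster, holes may be arbitrarily large, and the stiffness $a_b$ and toughness $\kappa_b$ of a bond $b$ need not be bounded from above or below. The candidate limit energy is
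\[
\int \Phi(\nabla u)\dd x+\int_K\varphi(\nu_K)\dd\Hd,
\]
where $\Phi$ and $\varphi$ are given by two decoupled convex cell problems.

Our main result (Theorem \ref{thm:main}) states that, under moment conditions, the atomistic evolutions converge to a quasi-static crack evolution for this energy whenever $\varphi$ is a norm. The energy dissipated in the bonds converges, as a measure, to the surface energy of the limiting crack. The threshold may depend on the atomic spacing $\eps$ in the range $\eps^{1/2}\ll R\ll\eps^{-1/2}$. Theorem \ref{thm:sharp} shows that the condition on $\varphi$ is necessary, that the range of thresholds cannot be enlarged, and that the moment exponent of the breaking elongation cannot be lowered. For periodic crystals the only summability requirement is that $\Phi$ and $\varphi$ be finite. We do not treat vectorial elasticity.

In this generality there is no interpolation with controlled energy. We work instead with \emph{stresses}, that is, stationary systems of bond forces in equilibrium. Lower bounds by solenoidal fields are classical in homogenization \cite{JKO}, and the corresponding duality for periodic surface energies appears in \cite{CT,CK}. Here stresses also give compactness. If $\varphi$ is a norm, there are $d$ stresses with independent means that are dominated by the toughness. To these we apply the argument behind Allard's strong constancy lemma \cite{All}, see also \cite{DR}. No isoperimetric inequality on the network is needed.

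As usual, the main difficulty is to preserve unilateral minimality. The idea of moving the jump of a competitor onto level sets of the approximating displacements is that of {\sc Francfort and Larsen} \cite{FL}, and the separate treatment of small and large openings comes from \cite{Gia,FS}. Our transfer is carried out for a convex functional, the total variation weighted by the toughness that each bond has left. It therefore needs only cut-off functions and the coarea formula, and we never count the bonds crossed by a given surface.

Section \ref{sec:model} contains the model and the results. Section \ref{sec:prel} treats stresses, compactness, and lower semicontinuity. In Section \ref{sec:main} we prove the main theorem, using a stability result that is established in Section \ref{sec:stab}. Examples and counterexamples are given in Section \ref{sec:ex}.

\section{Model and main results}\label{sec:model}

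\subsection*{Atomistic model}
A \emph{network} in $\R^d$, $d\ge2$, consists of a nonempty locally finite set $\cL$ of atoms and a family $\cB$ of bonds. A bond is a set $b\subset\cL$ with $2\le\#b\le N$, where $N$ is fixed, and it carries a stiffness $a_b>0$ and a toughness $\kappa_b>0$. Let $x_b$ be its lexicographically first atom. We set $|b|:=1+\operatorname{diam}b$ and call $\ell_b:=(\kappa_b/a_b)^{1/2}$ the \emph{breaking elongation}. For $v\colon b\to\R$ we define
\[
|v|_b^2:=\sum_{\{x,y\}\subset b}|v(x)-v(y)|^2,\qquad \osc_bv:=\max_bv-\min_bv .
\]
Then $\osc_bv\le|v|_b\le N\osc_bv$. The bilinear form associated with $|\cdot|_b^2$ is denoted by $(\cdot,\cdot)_b$.

The network is random, and its law is invariant and ergodic under the translations of a Bravais lattice $G$ with unit cell $P$. Deterministic networks of this kind are called \emph{periodic}. A quantity attached to bonds or atoms is \emph{stationary} if it depends measurably on the network and is unchanged when the network and the bond or atom are translated by the same element of $G$. Means per unit volume are denoted by
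\[
\av{w}:=\frac1{|P|}\,\mathbb E\sum_{x_b\in P}w_b,\qquad \av{W}:=\frac1{|P|}\,\mathbb E\sum_{x\in\cL\cap P}W(x).
\]
We assume the following.
\begin{enumerate}[label={\rm(H\arabic*)}]
\item $\mathbb E\,\#(\cL\cap P)<\infty$, and almost surely any two atoms are joined by a chain of bonds.
\item $\av{a_b|b|^2+\kappa_b|b|}<\infty$.
\item $\av{a\ell^4}=\av{\kappa^2/a}<\infty$, or the network is periodic.
\end{enumerate}

The potential of a bond is $\Psi_b(s):=\kappa_b\Theta_b(s/\ell_b)$. The profiles $\Theta_b\colon[0,\infty)\to[0,1]$ are nondecreasing, uniformly Lipschitz, and of class $C^1$ on a common neighborhood of $0$. We require that, uniformly in $b$,
\begin{equation}\label{profile}
\Theta_b(0)=0,\qquad \lim_{s\to0}\frac{\Theta_b'(s)}{2s}=1,\qquad\lim_{s\to\infty}\Theta_b(s)=1 .
\end{equation}
This covers the potentials of \cite{FS} as well as $\Psi_b(s)=\min\{a_bs^2,\kappa_b\}$.

Let $U\subset\Omega\subset\R^d$ be bounded open Lipschitz sets. Boundary data are imposed on $\Omega\setminus U$. We suppose that the Dirichlet part $\partial_DU:=\partial U\cap\Omega$ has negligible relative boundary, in the sense that
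\begin{equation}\label{dirichlet}
\Hd\big(\partial U\cap\partial\Omega\cap\overline{\Omega\setminus U}\big)=0 .
\end{equation}
This condition is not stated in \cite{FS}. In the plane it holds whenever $\partial_DU$ is a finite union of arcs.

Let $\eps=\eps_n\to0$. We put $\cL_n:=\eps\cL\cap\Omega$ and let $\cB_n$ be the family of rescaled bonds $\eps b$ contained in $\Omega$. Rescaled bonds are again called $b$, so that $x_b\in\Omega$. Rescaled atoms and bonds keep the values of $|b|$ and of all other stationary quantities. For a displacement $v\colon\cL_n\to\R$, scaled as in \cite{FS}, the energy of $b\in\cB_n$ is
\[
h_b(v):=\eps^{d-1}\Psi_b\big(\eps^{-1/2}|v|_b\big).
\]
The displacements with boundary values $\gamma$ form the set $\cA_n(\gamma):=\{v\colon v=\gamma\text{ on }\cL_n\setminus U\}$.

\subsection*{Evolutionary model and memory variable}
Let $C^1$ denote the Banach space of bounded functions on $\R^d$ with bounded continuous gradient, and let $g\in W^{1,1}(0,T;C^1)$. We fix time steps $\delta_n\to0$ with $T/\delta_n\in\mathbb N$, times $t_n^k:=k\delta_n$, and thresholds $R_n>0$. Given $u_n^0,\dots,u_n^{k-1}$, the memory variable and the dissipated energy of a bond are
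\[
M_b^k:=\eps^{-1/2}\max_{j<k}|u_n^j|_b,\qquad
D_b^k:=\begin{cases}\eps^{d-1}\Psi_b(M_b^k)&\text{if }M_b^k>R_n,\\0&\text{otherwise,}\end{cases}
\]
with $M_b^0:=0$. The next displacement is chosen as
\begin{equation}\label{scheme}
u_n^k\in\operatorname{argmin}\big\{\cE_n^k(v)\colon v\in\cA_n(g(t_n^k))\big\},\qquad
\cE_n^k(v):=\sum_{b\in\cB_n}h_b(v)\vee D_b^k .
\end{equation}
Truncation does not increase $\cE_n^k$, so there are minimizers bounded by $\sup_t\|g(t)\|_\infty$. We allow any choice of minimizers that is bounded uniformly in $n$ and $k$. For $t\in[t_n^k,t_n^{k+1})$ we write
\[
u_n(t):=u_n^k,\quad g_n(t):=g(t_n^k),\quad \cE_n(t):=\cE_n^k(u_n^k),\quad D_b(t):=D_b^{k+1}.
\]
The atomistic crack is described by the \emph{dissipation measure} $\mu_n(t):=\sum_{b\in\cB_n}D_b(t)\,\delta_{x_b}$, whose total mass is denoted by $|\mu_n(t)|$.

\subsection{Main result: Convergence of quasi-static crack growth}
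For $\xi\in\R^d$ let $\hat\xi(x):=\xi\cdot x$ on the unscaled network. We define
\begin{equation}\label{cell}
\Phi(\xi):=\inf_\chi\av{a_b|\hat\xi+\chi|_b^2},\qquad
\varphi(\xi):=\inf_\chi\av{\kappa_b\osc_b(\hat\xi+\chi)},\qquad
\Phi_0(\xi):=\av{a_b|\hat\xi|_b^2},
\end{equation}
where $\chi$ ranges over the bounded stationary functions on atoms, called \emph{correctors}. The functions $\Phi\le\Phi_0$ are quadratic forms, and the \emph{effective toughness} $\varphi$ is a seminorm.

If $\varphi$ is a norm and $\av{\kappa^2/a}<\infty$, then $\Phi$ is positive definite, since $\varphi^2\le\av{\kappa^2/a}\Phi$. For a periodic network both densities are always nondegenerate, because $\hat\xi+\chi$ changes by $\xi\cdot z$ along a chain from an atom $x$ to $x+z$, $z\in G$.

We use the notation of \cite{AFP}, and write $SBV^2(\Omega)$ for the functions $u\in SBV(\Omega)$ with $\nabla u\in L^2$ and $\Hd(S(u))<\infty$. Inclusions between rectifiable sets are meant up to $\Hd$-null sets. The limiting energy is $\cE(u,K):=\cQ(u)+\cS(K)$, where
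\[
\cQ(u):=\int_U\Phi(\nabla u)\dd x+\int_{\Omega\setminus U}\Phi_0(\nabla u)\dd x,\qquad \cS(K):=\int_K\varphi(\nu_K)\dd\Hd .
\]
The second integral in $\cQ$ is the energy of the clamped atoms and depends only on the data. We write $\cQ(u,v)$ for the associated bilinear form.

Let $AD(\gamma,K)$ be the set of $v\in SBV^2(\Omega)$ with $v=\gamma$ on $\Omega\setminus U$ and $S(v)\subset K$. A \emph{quasi-static crack evolution} is a map $t\mapsto(u(t),K(t))$, with $K(t)$ rectifiable and $u(t)\in AD(g(t),K(t))$, that has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item \emph{Initial state:} $K(0)=S(u(0))$, and $u(0)$ minimizes $\cE(v,S(v))$ for the boundary values $g(0)$.
\item \emph{Irreversibility:} $K(s)\subset K(t)$ for $s\le t$.
\item \emph{Global stability:} $\cE(u(t),K(t))\le\cE(v,H)$ for all rectifiable $H\supset K(t)$ and $v\in AD(g(t),H)$.
\item \emph{Energy balance:} $\cE(u(t),K(t))=\cE(u(0),K(0))+\int_0^t2\cQ(u(s),\dot g(s))\dd s$.
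\end{enumerate}

\begin{definition}
A uniformly bounded sequence $v_n\colon\cL_n\to\R$ \emph{AC-converges} to $v\in L^\infty(\Omega)$ if for every $\theta>0$ there is $\zeta\in C(\overline\Omega)$ with $\|v-\zeta\|_{L^1(\Omega)}\le\theta$ and $\limsup_n\eps^d\sum_{x\in\cL_n}|v_n(x)-\zeta(x)|\le\theta$.
\end{definition}

On the triangular lattice this implies $L^1$-convergence of the piecewise affine interpolations, which is the notion used in \cite{FS}.

\begin{theorem}[Crack growth in ergodic networks]\label{thm:main}
Assume {\rm(H1)--(H3)} and let $\varphi$ be a norm. For almost every realization of the network, the following holds for all $\Omega$, $U$, $g$, $\eps_n$, $\delta_n$ as above and all thresholds satisfying
\begin{equation}\label{threshold}
\eps_n^{-1/2}R_n\to\infty,\qquad\eps_n^{1/2}R_n\to0 .
\end{equation}
There is a quasi-static crack evolution $t\mapsto(u(t),K(t))$ such that, along a subsequence independent of $t$:
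\begin{enumerate}
\item $\mu_n(t)\overset*\rightharpoonup\varphi(\nu_{K(t)})\Hd\res K(t)$ as measures on $\R^d$, for every $t\in[0,T]$.
\item For every $t\in[0,T]$, each subsequence of $u_n(t)$ has an AC-convergent subsequence. One of the limits is $u(t)$, and all of them lie in $AD(g(t),K(t))$ and have gradient $\nabla u(t)$.
\item $\cE_n(t)\to\cE(u(t),K(t))$ uniformly on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item Assume {\rm(H1)} and {\rm(H2)}. If $\varphi$ is not a norm, there are $\Omega$, $U$, $g$ such that almost surely $\cE_n(t)\to0$ for all $t$, whereas every Griffith energy with coercive densities has positive infimum for these data.
\item Let $\inf_n\eps_n^{1/2}R_n>0$ or $\sup_n\eps_n^{-1/2}R_n<\infty$. Then the conclusion of Theorem \ref{thm:main} fails, for suitable data, already for identical nearest-neighbor springs on $\Z^d$.
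\item There is a nearest-neighbor network on $\Z^d$ with $a,\kappa\le1$, with nondegenerate $\Phi$ and $\varphi$, and with $\av{a\ell^q}<\infty$ for all $0\le q<4$, for which the conclusion of Theorem \ref{thm:main} fails.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:examples}
The hypotheses of Theorem \ref{thm:main} are satisfied by
\begin{enumerate}
\item every connected periodic network for which $\Phi$ and $\varphi$ are finite;
\item the infinite cluster of Bernoulli bond percolation on $\Z^d$, for any $p>p_c$, with independent identically distributed marks $(a_b,\kappa_b)$ such that $\mathbb E[a+\kappa^2/a]<\infty$;
\item the unbounded component of the graph joining the points of a Poisson process at distance at most $1$ by identical springs, for any supercritical intensity. In this case $\Phi$ and $\varphi$ are isotropic.
\end{enumerate}
\end{corollary}

\begin{remark}
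(i) For the triangular lattice the correctors are constant, and \eqref{cell} gives the densities of \cite{FS}. The $\sigma$-convergence of crack sets obtained there is recovered in Remark \ref{rem:sigma}.

(ii) Under anti-plane shear, a pair potential with tail $-r^{-q}$ gives $\kappa_b\sim|b|^{-q}$ and $a_b\sim|b|^{-q-2}$. For crystals the theorem thus covers all $q>d+1$. For $q\le d+1$ the surface energy is infinite.

(iii) The network in Theorem \ref{thm:sharp}(iii) is strongly correlated. We do not know whether the moment of $\kappa^2/a$ is needed for independent bonds.
\end{remark}

\section{Preliminaries}\label{sec:prel}

In Sections \ref{sec:prel}--\ref{sec:stab} we assume the hypotheses of Theorem \ref{thm:main}. We take $G=\Z^d$, which only fixes the shape of the cells, and write $\lfloor y\rfloor$ for the componentwise integer part. Constants $c,C>0$ never depend on $n$.

Put $s_b(v):=|v|_b/(\eps^{1/2}\ell_b)$, so that $h_b(v)=\eps^{d-1}\kappa_b\Theta_b(s_b(v))$. By \eqref{profile}, $\Theta_b(s)$ is comparable to $\min\{s^2,1\}$ and $\Theta_b^{1/2}$ is Lipschitz, uniformly in $b$. Hence
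\begin{gather}
c\min\{\eps^{d-2}a_b|v|_b^2,\ \eps^{d-1}\kappa_b\}\le h_b(v)\le\min\{C\eps^{d-2}a_b|v|_b^2,\ \eps^{d-1}\kappa_b\},\label{hbounds}\\
\big|h_b(v+w)^{1/2}-h_b(v)^{1/2}\big|\le C(\eps^{d-2}a_b)^{1/2}|w|_b .\label{hlip}
\end{gather}

\subsection{Averaging}
AC-convergence is preserved by the maps $(v^1,\dots,v^m)\mapsto f(\cdot,v^1,\dots,v^m)$ with $f$ continuous on $\overline\Omega\times\R^m$. The restrictions of a Riemann integrable function AC-converge to that function. We call a sequence of families $\cN_n\subset\cB_n$ \emph{negligible} if $\eps^d\sum_{\cN_n}\min\{a_b,\kappa_b\}\to0$.

\begin{lemma}\label{lem:av}
Let $w\ge0$ and $W\ge0$ be stationary weights on bonds and on atoms with finite means. Almost surely the following hold.
\begin{enumerate}
\item If $v_n$ AC-converges to $v$, then
\[
\eps^d\sum_{\cL_n}Wv_n\to\av W\int_\Omega v,\qquad\eps^d\sum_{\cB_n}w_bv_n(x_b)\to\av w\int_\Omega v,\qquad\eps^d\sum_{\cB_n}w_b\osc_bv_n\to0 .
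\]
\item For every $c>0$, the sum of $\eps^dw_b$ over all rescaled bonds that meet $\Omega$ and satisfy $\eps|b|\ge c$ tends to $0$.
\item If $\cN_n$ is negligible, then $\eps^d\sum_{\cN_n}w_b\to0$. For any finite stationary weight $w'$ and any $L_n\to\infty$, the families $\{b\in\cB_n\colon w'_b>L_n\}$ are negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
By the ergodic theorem \cite[Chapter 7]{JKO}, every integrable stationary field $Y$ on $\Z^d$ satisfies $Y(\lfloor\cdot/\eps\rfloor)\rightharpoonup\mathbb EY$ weakly in $L^1_{\rm loc}$, almost surely. We apply this to the sums of the weights over cells.

The weight $W'(x):=\sum_{b\ni x}w_b$ has mean at most $N\av w$. Using this for $w\one_{\{|b|>L\}}$ and letting $L\to\infty$ gives (ii). Then (i) follows when $v_n$ is a fixed continuous function $\zeta$. In general, replacing $v_n$ by $\zeta$ causes an error of at most $2\eps^d\sum(W+W')|v_n-\zeta|$. We may take $|\zeta|\le\sup_n\|v_n\|_\infty$, and we control this error by $W\le L+W\one_{\{W>L\}}$ and the same bound for $W'$. For (iii), put $m:=\min\{a,\kappa\}$. Then $w\le Lm+w\one_{\{w>Lm\}}$, and both $\av{w\one_{\{w>Lm\}}}$ and $\av{m\one_{\{w'>L\}}}$ vanish as $L\to\infty$.
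\end{proof}

We refer to the bonds in (ii) as \emph{long}. Taking $w_b=\kappa_b|b|$ shows that the sum of $\eps^{d-1}\kappa_b$ over long bonds tends to $0$. Also, (ii) gives $\eps^d\sum_{\cB_n}w_b\,\omega(\eps|b|)\to0$ for every bounded function $\omega$ with $\omega(0+)=0$.

The ergodic theorem will be applied to countably many weights only. They are built from the network and from countable families of correctors and stresses that are nearly optimal for rational $\xi$ in \eqref{cell}, \eqref{dualphi}, and \eqref{dualPhi}. We fix a realization for which all these applications are valid. This determines the exceptional set in Theorem \ref{thm:main}.

\subsection{Stresses}
For $\sigma_b\colon b\to\R$ with zero sum, let $\sigma_b[v]:=\sum_{x\in b}\sigma_b(x)v(x)$ and $|\sigma_b|:=\frac12\sum_{x\in b}|\sigma_b(x)|$. The latter is the norm dual to $\osc_b$. A \emph{stress} is a stationary family $(\sigma_b)$ of such functions with $\av{|\sigma_b||b|}<\infty$ and
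\begin{equation}\label{equil}
\sum_{b\ni x}\sigma_b(x)=0\qquad\text{for all }x\in\cL .
\end{equation}
Its mean $\bar\sigma\in\R^d$ is defined by $\bar\sigma\cdot\xi=\av{\sigma_b[\hat\xi]}$. A stress is \emph{admissible} if $|\sigma_b|\le\kappa_b$ for all $b$, and \emph{bounded} if it is a multiple of an admissible one.

Let $\mathbb L$ be the Banach space of stationary families $F_b\in\R^b/\R$ with norm $\av{\kappa_b\osc_bF_b}$. The restrictions of correctors to the bonds form a subspace $\mathbb G\subset\mathbb L$.

\begin{lemma}\label{lem:dual}
The annihilator of $\mathbb G$ in $\mathbb L^*$ is the space of bounded stresses, and
\begin{equation}\label{dualphi}
\varphi(\xi)=\max\{\bar\sigma\cdot\xi\colon\sigma\text{ admissible}\}.
\end{equation}
In particular, there are bounded stresses $\sigma^1,\dots,\sigma^d$ with $\bar\sigma^i=e_i$.
\end{lemma}

\begin{proof}
The space $\mathbb L$ is an $L^1$-space over a $\sigma$-finite measure. Thus the unit ball of $\mathbb L^*$ consists of the functionals $F\mapsto\av{\sigma_b[F_b]}$ with $|\sigma_b|\le\kappa_b$. By stationarity, $\av{\sigma_b[\chi]}=\av{\chi(x)\sum_{b\ni x}\sigma_b(x)}$, and this vanishes for all correctors exactly if \eqref{equil} holds. Since $\varphi(\xi)$ is the distance of $\hat\xi$ from $\mathbb G$, formula \eqref{dualphi} follows from the Hahn--Banach theorem. As $\varphi$ is a norm, no $\xi\ne0$ is orthogonal to all means of bounded stresses.
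\end{proof}

\begin{lemma}[Summation by parts]\label{lem:ibp}
Let $\sigma$ be a stress, let $v_n$ AC-converge to $v$, and let $\zeta\in C_c^\infty(\Omega)$. Then
\[
\eps^{d-1}\sum_{b\in\cB_n}\zeta(x_b)\,\sigma_b[v_n]\to-\int_\Omega v\,\bar\sigma\cdot\nabla\zeta\dd x .
\]
\end{lemma}

\begin{proof}
Extend $\zeta v_n$ by zero. By \eqref{equil}, the sum of $\sigma_b[\zeta v_n]$ over all rescaled bonds is zero. Bonds outside $\cB_n$ contribute only if they are long, so $\eps^{d-1}\sum_{\cB_n}\sigma_b[\zeta v_n]\to0$. With $\xi:=\nabla\zeta(x_b)$, Taylor's formula gives
\[
\sigma_b[\zeta v_n]=\zeta(x_b)\sigma_b[v_n]+\eps\,v_n(x_b)\sigma_b[\hat\xi]+O\big(\eps|\sigma_b||b|(\osc_bv_n+\min\{1,\eps|b|\})\big).
\]
We multiply by $\eps^{d-1}$, sum, and apply Lemma \ref{lem:av}.
\end{proof}

\subsection{Compactness and lower semicontinuity of elastic energies}
We first consider the weighted total variation $V_n(v):=\eps^{d-1}\sum_{\cB_n}\kappa_b\osc_bv$.

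\begin{proposition}[Compactness]\label{prop:comp}
Let $\|v_n\|_\infty+V_n(v_n)\le C$. Then a subsequence AC-converges. If $v_n$ AC-converges to $v$, then $|Dv|(\Omega)\le C_0\liminf_nV_n(v_n)$, where $C_0$ depends only on the law of the network.
\end{proposition}

\begin{proof}
The bound on $Dv$ follows from Lemma \ref{lem:ibp} for $\sigma^1,\dots,\sigma^d$. For compactness, a diagonal argument allows us to multiply $v_n$ by a fixed function in $C_c^\infty(\Omega)$. We extend the product by zero and pass to unscaled variables. This gives finitely supported functions $w=w_n$ on $\cL$ which, by Lemma \ref{lem:av}, satisfy
\begin{equation}\label{wbound}
|w|\le C,\qquad\eps^{d-1}\sum_{b\in\cB}\kappa_b\osc_bw\le C .
\end{equation}
For $z\in\Z^d$ let $\pi(z)$ be the atom nearest to $z$, with ties broken lexicographically. Define $\bar v_n(y):=w(\pi(\lfloor y/\eps\rfloor))$.

\emph{Step 1: Local constancy.} Let $o_L(z)$ be the oscillation of $w$ on the finite set formed by the atoms in $B_L(z)$ and the atoms $\pi(z')$, $z'\in\Z^d\cap B_L(z)$. We claim that, for every integer $L$, every ball $B$, and every integrable stationary $Y\ge0$,
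\begin{equation}\label{locconst}
\eps^d\sum_{\eps z\in B}Y(z)\,o_L(z)\to0 .
\end{equation}
By (H1), there is a least integer $\Lambda(z)\ge Y(z)$ such that these atoms can be joined by bonds $b\subset B_{\Lambda(z)}(z)$ with $\kappa_b\ge1/\Lambda(z)$. If $\Lambda(z)\le\Lambda$, then $o_L(z)\le\Lambda\sum_{b\subset B_\Lambda(z)}\kappa_b\osc_bw$. By \eqref{wbound}, such points contribute at most $C_\Lambda\eps$ to \eqref{locconst}. In the limit, the other points contribute at most $C\,\mathbb E[Y(0)\one_{\{\Lambda(0)>\Lambda\}}]$. Letting $\Lambda\to\infty$ proves the claim.

\emph{Step 2: Vector fields with bounded divergence.} Let $\varrho_L=L^{-d}\varrho(\cdot/L)$ be a mollifier supported in $B_L(0)$, and fix a ball $B\supset\overline\Omega$. Define smooth functions $W_n$ and $S_n^i$ by
\begin{align*}
W_n(\eps y)&:=\sum_{z\in\Z^d}w(\pi(z))\varrho_L(y-z),\\
S_n^i(\eps y)&:=\sum_{b\in\cB}w(x_b)\sum_{x\in b}\sigma_b^i(x)(x-x_b)\int_0^1\varrho_L\big(y-x_b-s(x-x_b)\big)\dd s .
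\end{align*}
Using first that $\sigma_b^i$ has zero sum and then \eqref{equil}, we find
\[
\eps(\dv S_n^i)(\eps y)=-\sum_b\sum_{x\in b}\sigma_b^i(x)w(x_b)\varrho_L(y-x)=\sum_b\sum_{x\in b}\sigma_b^i(x)\big(w(x)-w(x_b)\big)\varrho_L(y-x).
\]
Hence $\|\dv S_n^i\|_{L^1}+\|S_n^i\|_{L^1}\le C$ by \eqref{wbound} and (H2). We claim that
\begin{equation}\label{fields}
\lim_{L\to\infty}\limsup_{n\to\infty}\big(\|S_n^i-\bar v_ne_i\|_{L^1(B)}+\|W_n-\bar v_n\|_{L^1(B)}\big)=0 .
\end{equation}
In $S_n^i$ we first replace the integral by $\varrho_L(y-\lfloor x_b\rfloor)$. The $L^1$-error has upper limit at most $C\av{\kappa_b|b|\min\{1,|b|/L\}}$, which vanishes as $L\to\infty$. Next we replace $w(x_b)$ by $\bar v_n(\eps y)$. The difference is at most $o_{L+d}(\lfloor x_b\rfloor)$ wherever the mollifier is nonzero, so the error tends to $0$ by \eqref{locconst}. What remains is
\[
\bar v_n(\eps y)\sum_zY^i(z)\varrho_L(y-z),\qquad Y^i(z):=\sum_{\lfloor x_b\rfloor=z}\ \sum_{x\in b}\sigma_b^i(x)(x-x_b).
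\]
Its $L^1(B)$-distance from $\bar v_ne_i$ has upper limit at most $C\,\mathbb E\int_{[0,1)^d}|\sum_zY^i(z)\varrho_L(y-z)-e_i|\dd y$. Since $\mathbb EY^i=e_i$, this vanishes as $L\to\infty$ by the mean ergodic theorem. The same argument with $1$ in place of $Y^i$ applies to $W_n$, and \eqref{fields} follows.

\emph{Step 3: Conclusion.} Let $\eta\in C_c^\infty(B)$ equal $1$ on $\Omega$, and let $\mathsf G$ be the fundamental solution of the Laplacian. Then
\[
\eta W_n=\sum_i\partial_i\mathsf G*\dv(\eta S_n^i)+\sum_i\partial_i\mathsf G*\dv\big(\eta(W_ne_i-S_n^i)\big).
\]
Convolution with $\partial_i\mathsf G$ is compact from $L^1(B)$ to $L^1(\Omega)$, so the first sum is precompact in $L^1(\Omega)$. By the Calder\'on--Zygmund weak $(1,1)$ estimate \cite[Chapter II]{Stein}, the second sum is bounded in weak $L^1$ by $C\sum_i\|W_ne_i-S_n^i\|_{L^1(B)}$. Together with \eqref{fields}, this shows that $(\bar v_n)$ is totally bounded for convergence in measure on $\Omega$. A subsequence therefore converges in $L^1(\Omega)$ to some $v$.

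Finally, let $Y(z)$ be the number of atoms in the cell of $z$. By \eqref{locconst}, $\eps^d\sum_{\cL_n}|w(x/\eps)-\bar v_n(x)|\to0$. The weak $L^1$-convergence of $Y(\lfloor\cdot/\eps\rfloor)$ gives $\eps^d\sum_{\cL_n}|\bar v_n-\zeta|\to\mathbb EY\int_\Omega|v-\zeta|$ for every $\zeta\in C(\overline\Omega)$. This proves AC-convergence.
\end{proof}

Only bounded stresses can be controlled on broken bonds. We next show that they suffice to compute $\Phi$. Suppose that $\av{\kappa^2/a}<\infty$, and let $\mathbb H$ be the Hilbert space of stationary families $F_b\in\R^b/\R$ with $\|F\|^2:=\av{a_b|F_b|_b^2}<\infty$. Then $\mathbb G\subset\mathbb H\subset\mathbb L$. Every bounded stress is represented by some $\tilde\sigma\in\mathbb G^\perp\subset\mathbb H$ through $\sigma_b[\,\cdot\,]=a_b(\tilde\sigma_b,\cdot)_b$.

\begin{lemma}\label{lem:HW}
If $\av{\kappa^2/a}<\infty$, then
\begin{equation}\label{dualPhi}
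\Phi(\xi)=\sup\{2\bar\sigma\cdot\xi-\|\tilde\sigma\|^2\colon\sigma\text{ a bounded stress}\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi(\xi)$ is the squared norm of the projection of $\hat\xi$ onto $\mathbb G^\perp$, it suffices to show that the $\tilde\sigma$ are dense in $\mathbb G^\perp$. Let $F\in\mathbb G^\perp$ be orthogonal to all of them. By Lemma \ref{lem:dual} there are correctors $\chi_k\to F$ in $\mathbb L$. Along a subsequence, almost surely, they converge on every bond modulo constants. By connectedness there is $p\colon\cL\to\R$ with $p|_b=F_b$ modulo constants for all $b$. We argue on a realization that is also typical for the weights built from $F$ and the $\chi_k$, and we let $\Omega$ be a ball.

Let $p_n:=\eps p(\cdot/\eps)-c_n$ have median zero on $\cL_n$, and let $v_n$ be its truncation at $\pm1$. The truncation $v_n^k$ of $p_n-\eps\chi_k(\cdot/\eps)$ satisfies $\|v_n^k-v_n\|_\infty\to0$ and $\limsup_nV_n(v_n^k)\le|\Omega|\|F-\chi_k\|_{\mathbb L}$. By Proposition \ref{prop:comp}, a subsequence of $v_n$ AC-converges to a function with zero derivative. By the choice of $c_n$, this function is $0$.

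Since $F\perp\mathbb G$, the family $\tau_b[\,\cdot\,]:=a_b(F_b,\cdot)_b$ is a stress. Lemma \ref{lem:ibp} gives $\eps^{d-1}\sum\zeta(x_b)\tau_b[v_n]\to0$. On the other hand, $|\tau_b[v_n]|\le\eps a_b|F_b|_b^2$ for all bonds, and $\tau_b[v_n]=\eps a_b|F_b|_b^2$ outside the negligible family $\{\max_b|v_n|=1\}$. Thus the same sum tends to $\|F\|^2\int\zeta$. Hence $F=0$.
\end{proof}

\begin{proposition}[Lower semicontinuity]\label{prop:lsc}
Let $\|v_n\|_\infty+\sum_{\cB_n}h_b(v_n)\le C$. Then a subsequence AC-converges, and every limit $v$ lies in $SBV^2(\Omega)$. If, moreover, $v_n\in\cA_n(\gamma_n)$ with $\gamma_n\to\gamma$ in $C^1$ and $\cN_n$ is negligible, then along any subsequence converging to $v$
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\ \eps^{d-2}\sum_{\cB_n\setminus\cN_n}a_b|v_n|_b^2\ge\cQ(v).
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $\av{\kappa^2/a}<\infty$. For $L\ge1$ and compact $Z$, \eqref{hbounds} and the Cauchy--Schwarz inequality give
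\begin{equation}\label{split}
\limsup_{n\to\infty}\ \eps^{d-1}\!\!\sum_{x_b\in Z,\ s_b(v_n)\le L}\!\!\kappa_b|v_n|_b\le CL\big(\av{\kappa^2/a}|Z|\big)^{1/2},\qquad
\eps^{d-1}\!\!\sum_{s_b(v_n)>1}\!\!\kappa_b\le C .
\end{equation}
Thus $V_n(v_n)\le C$, and Proposition \ref{prop:comp} yields compactness with $v\in BV(\Omega)$. We enlarge $\cN_n$ by the negligible family $\{s_b(v_n)>1\}$. We pass to a subsequence that realizes the lower limit and along which
\[
\eps^{d-1}\sum_{s_b(v_n)>1}\kappa_b\delta_{x_b}\overset*\rightharpoonup\beta,\qquad\eps^{d-2}\sum_{b\notin\cN_n}a_b|v_n|_b^2\,\delta_{x_b}\overset*\rightharpoonup\vartheta .
\]

\emph{Step 1: The elastic flux.} We adapt the chain rule argument of \cite{AM}. For a bounded stress $\sigma$ and $f\in C^\infty(\R)$ let $J_n^f:=\eps^{d-1}\sum_{b\notin\cN_n}\sigma_b[f(v_n)]\delta_{x_b}$. For any numbers $\zeta_b$ we have
\begin{equation}\label{CS}
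\eps^{d-1}\sum_{b\notin\cN_n}|\zeta_b|\kappa_b|v_n|_b\le C\Big(\eps^d\sum_{\cB_n}\frac{\kappa_b^2}{a_b}\zeta_b^2\Big)^{1/2}.
\end{equation}
Hence, along a subsequence, $J_n^{\rm id}\overset*\rightharpoonup j\dd x$ with $j\in L^2(\Omega)$. Moreover, $J_n^f\overset*\rightharpoonup f'(v)j\dd x$. Indeed, by \eqref{CS} with $\zeta_b=\osc_bv_n$ and Lemma \ref{lem:av}, we may replace $\sigma_b[f(v_n)]$ by $f'(v_n(x_b))\sigma_b[v_n]$. Again by \eqref{CS}, replacing $f'(v_n)$ by a continuous function $\zeta$ costs at most $C\|f'(v)-\zeta\|_{L^2}$ in the limit.

The bonds in $\cN_n$ with $s_b(v_n)\le1$ carry vanishing flux, by the Cauchy--Schwarz inequality and Lemma \ref{lem:av}(iii). On the remaining bonds of $\cN_n$ we use $|\sigma_b[f(v_n)]|\le C\kappa_b\|f\|_\infty$. Lemma \ref{lem:ibp} now gives
\begin{equation}\label{chain}
\big|\bar\sigma\cdot Df(v)-f'(v)j\dd x\big|\le C\|f\|_\infty\,\beta\qquad\text{in }\Omega,
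\end{equation}
with $C$ independent of $f$. On $\Omega\setminus S(v)$ the left-hand side equals $|f'(\tilde v)||m|$, where $\tilde v$ is the approximate limit of $v$ and $m:=(\bar\sigma\cdot\nabla v-j)\dd x+\bar\sigma\cdot D^cv$. The choices $f=\sin(k\,\cdot)$ and $f=\cos(k\,\cdot)$ give $k|m|\le2C\beta$ for all $k$. Therefore $j=\bar\sigma\cdot\nabla v$ and $\bar\sigma\cdot D^cv=0$.

On $S(v)$, we take the supremum in \eqref{chain} over a countable family of smooth $f\colon\R\to[0,1]$ and obtain $|\bar\sigma\cdot\nu_v|\Hd\res S(v)\le C\beta$. Choosing $\sigma=\sigma^1,\dots,\sigma^d$, we conclude that $v\in SBV^2(\Omega)$.

\emph{Step 2: The lower bound.} Summing the inequalities $\eps^{d-2}a_b|v_n|_b^2\ge2\eps^{d-1}\sigma_b[v_n]-\eps^da_b|\tilde\sigma_b|_b^2$ gives $\vartheta\ge(2\bar\sigma\cdot\nabla v-\|\tilde\sigma\|^2)\dd x$ in $\Omega$. By Lemma \ref{lem:HW}, $\vartheta\ge\Phi(\nabla v)\dd x$. In $\Omega\setminus\overline U$, Taylor's formula for $\gamma$ and Lemma \ref{lem:av} give $\vartheta\ge\Phi_0(\nabla\gamma)\dd x$. This proves \eqref{lsc}.

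\emph{Step 3: Periodic networks.} For large $\Lambda$ the bonds with $|b|\le\Lambda$ form a connected periodic network. It has finitely many bonds per cell, so the previous steps apply to it. Its densities increase to $\Phi$ and $\Phi_0$ as $\Lambda\to\infty$. For $\Phi_0$ this is monotone convergence. For $\Phi$, the optimal correctors stay bounded modulo constants in a finite-dimensional space, and we apply Fatou's lemma along a convergent subsequence.
\end{proof}

\section{Convergence of quasi-static crack growth: Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Time-discrete atomistic evolution}

\begin{lemma}\label{lem:apriori}\leavevmode
\begin{enumerate}
\item $u_n(t)$ minimizes $\sum_{\cB_n}(h_b(v)-D_b(t))^+$ on $\cA_n(g_n(t))$, and the minimum is $\cE_n(t)-|\mu_n(t)|$.
\item $\cE_n(t)\le C$ and $|\cE_n(t_n^{k+1})-\cE_n(t_n^k)|\le C\|g(t_n^{k+1})-g(t_n^k)\|_{C^1}$.
\item For every $t$, the following families are negligible:
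\[
\cN_n(t):=\{b\in\cB_n\colon D_b(t)>0\ \text{ or }\ |u_n(t)|_b+\eps|b|>\eps^{3/4}\ell_b\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $D_b^k\le D_b^{k+1}\le h_b(u_n^k)\vee D_b^k$. Thus $\cE_n^{k+1}\ge\cE_n^k$ with equality at $u_n^k$, which gives (i).

By \eqref{hlip} and the triangle inequality in $\ell^2$, every $\gamma\in C^1$ satisfies
\begin{equation}\label{Elip}
\big|\cE_n^k(v+\gamma)^{1/2}-\cE_n^k(v)^{1/2}\big|\le C\|\gamma\|_{C^1}\Big(\eps^d\sum_{\cB_n}a_b|b|^2\Big)^{1/2}\le C\|\gamma\|_{C^1}.
\end{equation}
Now $\cE_n(t_n^k)$ and $\cE_n(t_n^{k+1})$ are the minima of the same functional $\cE_n^{k+1}$ for the data $g(t_n^k)$ and $g(t_n^{k+1})$. Their square roots therefore differ by at most $C\|g(t_n^{k+1})-g(t_n^k)\|_{C^1}$. Since $\cE_n(0)\le\cE_n^0(g(0))\le C$, we obtain (ii).

If $D_b(t)>0$, then $D_b(t)\ge c\eps^{d-1}\min\{a_b,\kappa_b\}\min\{1,R_n^2\}$. These bonds are negligible by (ii) and the first condition in \eqref{threshold}. If $s_b(u_n(t))>\eps^{1/4}/2$, then $h_b(u_n(t))\ge c\eps^{d-1/2}\kappa_b$, so these bonds are negligible too. All other bonds of $\cN_n(t)$ satisfy $|b|/\ell_b>\eps^{-1/4}/2$, and Lemma \ref{lem:av}(iii) applies.
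\end{proof}

By Proposition \ref{prop:lsc}, $(u_n(t))_n$ is AC-precompact for every $t$, with limits in $SBV^2(\Omega)$ that equal $g(t)$ outside $U$.

\subsection{Residual toughness and crack sets}
Suppose that numbers $D_b\in[0,\eps^{d-1}\kappa_b]$, $b\in\cB_n$, are given for each $n$. We define the \emph{residual toughness} and the \emph{residual variation} by
\[
r_b:=\eps^{d-1}\kappa_b-D_b,\qquad\lambda_n[v]:=\sum_{b\in\cB_n}r_b\osc_bv\ \delta_{x_b}.
\]
An AC-convergent sequence $v_n$ is called \emph{free} for $(D_b)$ if the measures $\lambda_n[v_n]$ are locally bounded in $\Omega$ and all their weak$^*$ cluster points in $\Omega$ are absolutely continuous. Informally, the jumps of such a sequence have already been paid for.

\begin{lemma}\label{lem:free}
Let $s\le t$, and let $u_n(s)$ AC-converge to $u$ along a subsequence. Then $u_n(s)$ and $u_n(s)-g_n(s)$ are free for $(D_b(t))$. If also $\mu_n(t)\overset*\rightharpoonup\mu(t)$, then $\varphi(\nu_u)\Hd\res S(u)\le\mu(t)$.
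\end{lemma}

\begin{proof}
Write $v_n:=u_n(s)$. Let $Z\subset\Omega$ be compact, let $L\ge1$, and put $\omega_L:=\sup_b(1-\Theta_b(L))$. Consider a bond with $s_b(v_n)>L$. Either $|v_n|_b\le\eps^{1/2}R_n$, or $D_b(t)\ge h_b(v_n)$ and hence $r_b\le\omega_L\eps^{d-1}\kappa_b$. In both cases
\[
r_b\osc_bv_n\le C(\eps^{1/2}R_n+\omega_L)\,\eps^{d-1}\kappa_b .
\]
If $\av{\kappa^2/a}<\infty$, then \eqref{split} and the second condition in \eqref{threshold} yield
\begin{equation}\label{freeest}
\limsup_{n\to\infty}\lambda_n[v_n](Z)\le CL|Z|^{1/2}+C\omega_L .
\end{equation}
We apply this to shrinking neighborhoods of a compact null set and then let $L\to\infty$. It follows that $v_n$ is free.

For a periodic network, \eqref{freeest} holds for the bonds with $|b|\le\Lambda$, with a constant depending on $\Lambda$. It remains to show that the other bonds contribute little when $\Lambda$ is large. There is $\Lambda_0$ such that the atoms of any bond $b$ can be joined by at most $C|b|$ bonds $b'$ with $|b'|\le\Lambda_0$, chosen periodically. Summing over translates gives, for finitely supported $v$,
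\[
\sum_{|b|>\Lambda}\kappa_b\osc_bv\le C\av{\kappa_b|b|\one_{\{|b|>\Lambda\}}}\sum_{|b|\le\Lambda_0}\kappa_b\osc_bv .
\]
Take $v=\eta v_n$ with a fixed $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $Z$. The last sum is $O(\eps^{1-d})$ by \eqref{split} for the bonds with $|b|\le\Lambda_0$. For $x_b\in Z$ we have $\osc_bv=\osc_bv_n$ unless $b$ is long. By (H2), the contribution in question thus vanishes as $\Lambda\to\infty$, and $v_n$ is free.

Since $r_b\osc_bg_n(s)\le C\eps^d\kappa_b|b|$, the sequence $v_n-g_n(s)$ is free as well.

Finally, let $\sigma$ be admissible and let $f\colon\R\to[0,1]$ be Lipschitz. Then
\[
\eps^{d-1}|\sigma_b[f(v_n)]|\le D_b(t)+\Lip(f)\,r_b\osc_bv_n .
\]
Lemma \ref{lem:ibp} gives $|\bar\sigma\cdot Df(u)|\le\mu(t)+\Lip(f)\lambda$ with $\lambda$ absolutely continuous. Restricting to $S(u)$, we get
\[
|f(u^+)-f(u^-)|\,|\bar\sigma\cdot\nu_u|\,\Hd\res S(u)\le\mu(t).
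\]
We take the supremum over countably many $f$ and $\sigma$ and use \eqref{dualphi}.
\end{proof}

\subsection{Proof of the main result}
The remaining ingredient is the following theorem, proved in Section \ref{sec:stab}.

\begin{theorem}[Stability]\label{thm:stab}
Let $D_b\in[0,\eps^{d-1}\kappa_b]$, $b\in\cB_n$, be given for each $n$. Let $(w_n^i)_n$ be an at most countable, possibly empty, family of free sequences in $\cA_n(0)$ with limits $w^i\in SBV^2(\Omega)$, and put $K:=\bigcup_iS(w^i)$. Let $\gamma_n\to\gamma$ in $C^1$. Then every $\psi\in SBV^2(\Omega)$ with $\psi=\gamma$ on $\Omega\setminus U$ satisfies
\[
\limsup_{n\to\infty}\ \inf_{v\in\cA_n(\gamma_n)}\ \sum_{b\in\cB_n}(h_b(v)-D_b)^+\le\cQ(\psi)+\cS(S(\psi)\setminus K).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Limiting evolution.} The measures $\mu_n(t)$ increase in $t$, have bounded mass, and are supported in $\overline\Omega$. By Helly's theorem and Lemma \ref{lem:apriori}(ii), we can choose a subsequence such that $\mu_n(t)\overset*\rightharpoonup\mu(t)$ for all $t$ and $\cE_n\to\cE_\infty$ uniformly. The limit satisfies
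\begin{equation}\label{Eac}
|\cE_\infty(t)-\cE_\infty(s)|\le C\int_s^t\|\dot g\|_{C^1}\qquad\text{for }s\le t.
\end{equation}
Let $I\subset[0,T]$ be a countable dense set containing $0$, $T$, and all discontinuity points of $t\mapsto|\mu(t)|$. We pass to a further subsequence along which $u_n(s)$ AC-converges to some $u(s)$ for every $s\in I$. For $t\notin I$, let $u(t)$ be any cluster point of $u_n(t)$. As in \cite{FL}, we set
\[
K(t):=\bigcup_{s\in I,\ s\le t}S(u(s)).
\]
These sets increase, and Lemma \ref{lem:free} shows that every cluster point $u$ of $u_n(t)$ satisfies
\begin{equation}\label{mulower}
\varphi(\nu)\Hd\res\big(K(t)\cup S(u)\big)\le\mu(t).
\end{equation}

\emph{Step 2: Stability.} Fix $t$ and define $Q_n(v,w):=\eps^{d-2}\sum_{b\notin\cN_n(t)}a_b(v,w)_b$ and $Q_n(v):=Q_n(v,v)$. Outside $\cN_n(t)$ we have $D_b(t)=0$ and $s_b(u_n(t))\le\eps^{1/4}$. By \eqref{profile},
\[
Q_n(u_n(t))\le(1+o(1))\big(\cE_n(t)-|\mu_n(t)|\big).
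\]
Let $s\le t$, and suppose that $u_n(t)$ and $u_n(s)$ AC-converge to $u$ and $u'$ along a common subsequence. We combine Proposition \ref{prop:lsc}, Lemma \ref{lem:apriori}, Lemma \ref{lem:free}, and Theorem \ref{thm:stab}. For every $\psi\in SBV^2(\Omega)$ with $\psi=g(t)$ on $\Omega\setminus U$, this gives
\begin{equation}\label{chainineq}
\begin{aligned}
\cQ(u)&\le\liminf_nQ_n(u_n(t))\le\limsup_nQ_n(u_n(t))\le\cE_\infty(t)-|\mu(t)|\\
&\le\cQ(\psi)+\cS\big(S(\psi)\setminus(K(t)\cup S(u)\cup S(u'))\big).
\end{aligned}
\end{equation}
The choice $\psi=u$ yields
\begin{equation}\label{elconv}
\lim_nQ_n(u_n(t))=\cQ(u)=\cE_\infty(t)-|\mu(t)| .
\end{equation}
At time $0$, Theorem \ref{thm:stab} with $D_b=0$ and $K=\emptyset$ gives $\cE_\infty(0)\le\cE(\psi,S(\psi))$ for all $\psi$ with boundary values $g(0)$. By \eqref{mulower} and \eqref{elconv}, $\cE(u(0),K(0))\le\cE_\infty(0)$. This proves (a) and $\cE_\infty(0)=\cE(u(0),K(0))$.

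\emph{Step 3: Identification of the gradients.} In the setting of Step 2 let $v:=u'+g(t)-g(s)$. Testing \eqref{chainineq} with $\psi=u+\alpha(v-u)$, $\alpha\in\R$, gives $\cQ(u,v-u)=0$. Hence $\cQ(v-u)=\cQ(v)-\cQ(u)$. By \eqref{elconv} at the times $s$ and $t$, and by \eqref{Eac}, we obtain
\begin{equation}\label{cauchy}
\|\nabla u-\nabla u'\|_{L^2(\Omega)}^2\le C\Big(|\mu(t)|-|\mu(s)|+\int_s^t\|\dot g\|_{C^1}\Big).
\end{equation}
A common subsequence always exists when one of the two times lies in $I$. Thus, for $t\notin I$, every cluster point of $u_n(t)$ has the gradient $\lim_{I\ni s\to t}\nabla u(s)$. In particular, all cluster points have the same gradient, and the bounded map $t\mapsto\nabla u(t)\in L^2$ is continuous at every $t\notin I$.

\emph{Step 4: Work of the boundary load.} For $t\in[t_n^k,t_n^{k+1})$, $t<T$, let
\[
\gamma_n(t):=\frac{g(t_n^{k+1})-g(t_n^k)}{\delta_n},\qquad p_n(t):=\frac{\cE_n^{k+1}(u_n^k+\delta_n\gamma_n(t))-\cE_n^{k+1}(u_n^k)}{\delta_n}.
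\]
By minimality, $\cE_n(t_n^k)\le\cE_n(0)+\int_0^{t_n^k}p_n$. By \eqref{Elip}, $|p_n|\le C\|\gamma_n\|_{C^1}$. Moreover, $\gamma_n\to\dot g$ in $L^1(0,T;C^1)$ and at almost every $t$. Fix such a $t$, and drop it from the notation.

By \eqref{hlip} and the Cauchy--Schwarz inequality, the bonds in $\cN_n(t)$ contribute to $p_n$ at most $C(\eps^d\sum_{\cN_n(t)}a_b|b|^2)^{1/2}$ in absolute value, which tends to $0$. For all other bonds, $s_b(u_n+\alpha\gamma_n)\le C\eps^{1/4}$ when $0\le\alpha\le\delta_n$. The derivative of $h_b$ at such a point $v$ in the direction $w$ is $\eps^{d-2}a_b\,s^{-1}\Theta_b'(s)\,(v,w)_b$, where $s=s_b(v)$. Hence \eqref{profile} gives
\[
p_n=2Q_n(u_n,\gamma_n)+o(1).
\]
Along any subsequence on which $u_n$ converges, we apply Proposition \ref{prop:lsc} to $u_n+\alpha\gamma_n$ with fixed $\alpha\in\R$ and subtract \eqref{elconv}. In view of Step 3, this yields
\[
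\liminf_n2\alpha Q_n(u_n,\gamma_n)\ge2\alpha\cQ(u(t),\dot g(t))-C\alpha^2 .
\]
Dividing by $|\alpha|$ and letting $\alpha\to0$ from both sides, we find $p_n(t)\to2\cQ(u(t),\dot g(t))$. The limit does not depend on the subsequence. By dominated convergence,
\begin{equation}\label{upper}
\cE_\infty(t)\le\cE(u(0),K(0))+\int_0^t2\cQ(u,\dot g)\dd s\qquad\text{for all }t\in[0,T].
\end{equation}

\emph{Step 5: Energy balance and convergence of the cracks.} We use the Riemann sum argument of \cite{FL,DFT}. Let $t\in I$, and let $0=s_0<\dots<s_m=t$ be points of $I$. Put $\Delta_i:=g(s_{i+1})-g(s_i)$. We test \eqref{chainineq} at time $s_i$ with $u(s_{i+1})-\Delta_i$ and sum over $i$. This gives
\[
\cE(u(t),K(t))-\cE(u(0),K(0))\ge\sum_i\big(2\cQ(u(s_{i+1}),\Delta_i)-\cQ(\Delta_i)\big).
\]
By Step 3, the right-hand side tends to $\int_0^t2\cQ(u,\dot g)\dd s$ as the mesh size vanishes. With \eqref{upper}, \eqref{mulower}, and \eqref{elconv} we arrive at
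\[
\cE_\infty(t)\le\cE(u(0),K(0))+\int_0^t2\cQ(u,\dot g)\dd s\le\cQ(u(t))+\cS(K(t))\le\cQ(u(t))+|\mu(t)|=\cE_\infty(t).
\]
Thus equality holds in \eqref{upper} for $t\in I$, and by continuity for all $t$. Also $|\mu(t)|=\cS(K(t))$ for $t\in I$. For $t\notin I$ the same identity follows by letting $s\uparrow t$ in $I$.

Now \eqref{mulower} forces $\mu(t)=\varphi(\nu)\Hd\res K(t)$ and $S(u)\subset K(t)$ for every cluster point $u$ of $u_n(t)$. This proves (i) and (ii). Identity \eqref{elconv} gives (iii) and hence (d). Finally, (c) is \eqref{chainineq} with $s=t$.
\end{proof}

\section{Proof of the stability result}\label{sec:stab}

Throughout this section we are in the setting of Theorem \ref{thm:stab}. Since the assertion concerns an upper limit, we may pass to a subsequence realizing it and then to further subsequences. In particular, we assume that $\lambda_n[w_n^i]\overset*\rightharpoonup\lambda^i$ in $\Omega$ for every $i$, with $\lambda^i$ absolutely continuous.

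\subsection*{Density argument}
We first reduce the competitor to a regular function of finitely many characteristic functions. We use the following consequence of \cite[Theorem C]{DFP}. For $w\in SBV^2(U)$ there are $w_k\in SBV^2(U)$ and compact $C^1$ hypersurfaces $M_k\subset U$, possibly with $C^1$ boundary, such that $w_k\in C^\infty(U\setminus M_k)$ and
\begin{equation}\label{DFP}
\|w_k-w\|_{BV(U)}+\|\nabla w_k-\nabla w\|_{L^2(U)}+\Hd(M_k\setminus S(w))\to0 .
\end{equation}

\begin{lemma}\label{lem:density}
For $\theta>0$ there are open Lipschitz sets $E_0=U$ and $E_1,\dots,E_m\subset U$, compact sets $Z_j'$ and $Z_j$ with $Z_j'\subset\operatorname{int}Z_j$, and functions $F(\cdot,\zz)\in C^1$, $\zz\in\{0,1\}^{m+1}$, with the following properties.
\begin{enumerate}
\item $F(y,\zz)$ does not depend on $z_j$ if $y\notin Z_j'$.
\item $F(y,\zz)=\gamma(y)$ if $y\in\Omega\setminus U$ and $z_0=0$.
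\item The function $\psi':=F(\cdot,\one_{E_0},\dots,\one_{E_m})$ satisfies $\cQ(\psi')\le\cQ(\psi)+\theta$, and
\[
\sum_{j=0}^m\cS\big((\partial E_j\cap Z_j)\setminus K\big)\le\cS(S(\psi)\setminus K)+\theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w:=(\psi-\gamma)|_U$. Choose $f\in C^\infty(\R)$ with $0\le f'\le1$, with $f=0$ on $[-\tau,\tau]$, and with $f'=1$ outside $[-2\tau,2\tau]$. Since $\nabla w=0$ almost everywhere on $\{w=0\}$, we can fix $\tau>0$ such that $\nabla f(w)$ is as close to $\nabla w$ in $L^2$ as we wish. All subsequent errors can be made small with $\tau$ fixed.

\emph{Step 1: Interior jumps.} Take $w_k$ and $M:=M_k$ from \eqref{DFP} with $k$ large. Intersecting $M$ with the closed cubes of a fine grid in generic position, we write it as a union of compact sets $M^1,\dots,M^m$ with $\Hd$-negligible overlaps. Each $M^j$ lies in an open cylinder $C_j\Subset U$ such that $M\cap C_j$ is contained in a $C^1$ graph cutting $C_j$ into two Lipschitz parts. Let $E_j$ be one of these parts. We choose compact neighborhoods $Z_j\subset C_j$ of $M^j$ such that $\sum_j\Hd((\partial E_j\cap Z_j)\setminus M^j)$ is small. Then, by \eqref{DFP},
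\[
\sum_{j\ge1}\cS\big((\partial E_j\cap Z_j)\setminus K\big)\le\cS\big((S(\psi)\cap U)\setminus K\big)+\theta/2 .
\]
Let $\eta_j\in C_c^\infty(\operatorname{int}Z_j)$ sum to $1$ near $M$. We extend $w_k$ from each of the two parts of $C_j$ to a function in $H^1(C_j)$ and multiply by $\eta_j$. In this way we obtain $w_k=\alpha+\sum_{j\ge1}\beta_j\one_{E_j}$, with $\alpha\in H^1(U)$ and with $\beta_j\in H^1$ compactly supported in $\operatorname{int}Z_j$. We replace $\alpha$ and $\beta_j$ by $H^1$-close functions in $C_c^\infty(\R^d)$ and $C_c^\infty(\operatorname{int}Z_j)$. Then $\nabla f(\alpha+\sum\beta_j\one_{E_j})$ is close to $\nabla f(w)$ in $L^2(U)$. By continuity of the trace in $BV$, $\alpha$ is close to the trace of $w$ in $L^1(\partial U)$.

\emph{Step 2: Jumps on the Dirichlet boundary.} Let $\eta\in C_c^\infty(\R^d)$ equal $1$ on $\Omega\setminus U$. By \eqref{dirichlet}, we can arrange that $\Hd((\partial U\setminus\Omega)\cap\supp\eta)$ is small. Define
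\[
F(y,\zz):=\gamma(y)+\big(1-\eta(y)+\eta(y)z_0\big)\,f\Big(\alpha(y)+\sum_{j\ge1}\beta_j(y)z_j\Big).
\]
Then (ii) and the bound on $\cQ(\psi')$ hold. Property (i) holds with $Z_j':=\supp\beta_j$ for $j\ge1$ and
\[
Z_0':=\supp\eta\cap\Big(\{|\alpha|\ge\tau\}\cup\bigcup_{j\ge1}Z_j\Big).
\]
Up to a null set, a point of $\partial U\cap Z_0'$ lies in $(\partial U\setminus\Omega)\cap\supp\eta$, or satisfies $|\alpha-w|\ge\tau$, or lies in $\partial_DU\cap\{w\ne0\}\subset S(\psi)$. The first two sets have small measure. Therefore a sufficiently small compact neighborhood $Z_0$ of $Z_0'$ satisfies
\[
\cS\big((\partial U\cap Z_0)\setminus K\big)\le\cS\big((S(\psi)\cap\partial U)\setminus K\big)+\theta/2 .\qedhere
\]
\end{proof}

\subsection*{Besicovitch covering and jump transfer}
The next lemma shows that a set can be cut out of the damaged network without paying for the part of its boundary that lies in $K$.

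\begin{lemma}\label{lem:transfer}
Let $E\subset U$ be an open Lipschitz set and let $Z\subset\R^d$ be compact. There are $z_n\in\cA_n(0)$ with values in $\{0,1\}$ that AC-converge to $\one_E$ and satisfy
\[
\limsup_{n\to\infty}\lambda_n[z_n](Z)\le\cS\big((\partial E\cap Z)\setminus K\big).
\]
\end{lemma}

\begin{proof}
Fix a small $\theta>0$. The constants $C$ below do not depend on $\theta$ or on the function $q$.

\emph{Step 1: Smooth transitions.} Let $q\in C_c^\infty(U)$. Choose finitely many nonnegative $\eta_l\in C_c^\infty(U)$ with $\sum\eta_l\le1$ and with equality on $\supp q$, together with rational $\xi_l$ such that $|\nabla q-\xi_l|\le\theta$ on $\supp\eta_l$. Let $\chi_l$ be correctors that are optimal for $\varphi(\xi_l)$ up to $\theta$. The functions
\[
q_n:=q+\eps\sum_l\eta_l\,\chi_l(\cdot/\eps)
\]
lie in $\cA_n(0)$ and converge uniformly to $q$. By Taylor's formula,
\[
\osc_bq_n\le\eps\sum_l\eta_l(x_b)\osc_b(\hat\xi_l+\chi_l)+\eps|b|\big(\theta+C_{q,\theta}\min\{1,\eps|b|\}\big).
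\]
Since $r_b\le\eps^{d-1}\kappa_b$, Lemma \ref{lem:av} shows that every weak$^*$ cluster point of $\lambda_n[q_n]$ in $\R^d$ is at most $(\varphi(\nabla q)+C\theta)\dd x\res\Omega$.

As $E$ is Lipschitz, there are $q^k\in C_c^\infty(E;[0,1])$ converging strictly to $\one_E$ in $BV(\R^d)$. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} gives
\begin{equation}\label{resh}
\varphi(\nabla q^k)\dd x\overset*\rightharpoonup\varphi(\nu_E)\Hd\res\partial E .
\end{equation}

\emph{Step 2: Covering.} At $\Hd$-almost every $x\in\partial E\cap K$ the following hold. The set $E$ has a normal, and $\Hd\res\partial E$ has density one. The point $x$ is a jump point of some $w^i$ with the same normal. Finally, $\lambda^i(B_\rho(x))=o(\rho^{d-1})$, because $\lambda^i$ and $\Hd\res\partial E$ are mutually singular. If $x\in\partial U$, we may also assume that $U$ has the same outer normal as $E$, so that the outer trace of $w^i$ is $0$.

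Let $f\colon\R\to[0,1]$ be a Lipschitz function sending the inner trace of $w^i$ at $x$ to $1$ and the outer trace to $0$. Put $p:=f(w^i)$ and $p_n:=f(w_n^i)$. For all small $\rho$, the closed ball $B$ of radius $\rho$ around $x$ lies in $\Omega$. Moreover, $p_n=0$ on $(\cL_n\cap B)\setminus U$, since either $B\subset U$ or $f(0)=0$. For small $\rho$ we also have
\begin{equation}\label{balls}
\begin{gathered}
\int_B|p-\one_E|\dd y\le\theta^2\rho^d,\qquad\limsup_n\lambda_n[p_n](B)\le\Lip(f)\lambda^i(B)\le\theta\rho^{d-1},\\
\rho^{d-1}\le C\Hd(\partial E\cap B),\qquad\Hd\big((\partial E\cap B)\setminus B_{(1-\theta)\rho}(x)\big)\le C\theta\rho^{d-1}.
\end{gathered}
\end{equation}
By the Vitali--Besicovitch theorem, finitely many disjoint balls $B^j$ of this kind cover $\partial E\cap K$ up to measure $\theta$. Denote their radii by $\rho_j$ and the associated functions by $p^j$ and $p_n^j$. Then $\sum\rho_j^{d-1}\le C$.

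Choose $\zeta_j\in C_c^\infty(\operatorname{int}B^j;[0,1])$, equal to $1$ on the concentric ball of radius $(1-\theta)\rho_j$, with $|\nabla\zeta_j|\le C/(\theta\rho_j)$. The sum $\zeta:=\sum\zeta_j$ satisfies
\begin{equation}\label{rest}
\int_{\partial E\cap Z}(1-\zeta)\varphi(\nu_E)\dd\Hd\le\cS\big((\partial E\cap Z)\setminus K\big)+C\theta .
\end{equation}

\emph{Step 3: Gluing.} Let $q_n$ be as in Step 1 for $q=q^k$, and define
\[
v_n:=(1-\zeta)q_n+\sum_j\zeta_jp_n^j\in\cA_n(0).
\]
Freezing the cut-off functions at $x_b$ gives
\[
\osc_bv_n\le(1-\zeta(x_b))\osc_bq_n+\sum_j\zeta_j(x_b)\osc_bp_n^j+2\sum_j\osc_b\zeta_j\,\max_b|p_n^j-q_n| .
\]
Here $\osc_b\zeta_j\le C\eps|b|/(\theta\rho_j)$, and $\osc_b\zeta_j=0$ unless $b$ meets $B^j$. We multiply by $r_b$ and sum over $x_b\in Z$. By Step 1, \eqref{balls}, and Lemma \ref{lem:av} with the weight $\kappa_b|b|$,
\[
\limsup_n\lambda_n[v_n](Z)\le\int_Z(1-\zeta)\varphi(\nabla q^k)\dd x+C\theta+\sum_j\frac C{\theta\rho_j}\int_{B^j}|p^j-q^k|\dd x .
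\]
For $k$ large, \eqref{resh}--\eqref{rest} therefore yield
\[
\limsup_n\lambda_n[v_n](Z)\le\cS\big((\partial E\cap Z)\setminus K\big)+C\theta,\qquad\limsup_n\eps^d\sum_{\cL_n}|v_n-\one_E|\le C\theta .
\]

\emph{Step 4: Choice of a level set.} We have $\osc_bv_n=\int_\R\osc_b\one_{\{v_n>s\}}\dd s$. Hence there is $s_n\in(\sqrt\theta,1-\sqrt\theta)$ such that $z_n:=\one_{\{v_n>s_n\}}$ satisfies
\[
\lambda_n[z_n](Z)\le(1-2\sqrt\theta)^{-1}\lambda_n[v_n](Z).
\]
Moreover, $z_n\in\cA_n(0)$ and $|z_n-\one_E|\le\theta^{-1/2}|v_n-\one_E|$. A diagonal argument as $\theta\to0$ completes the proof.
\end{proof}

\subsection*{Construction of the competitor}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Fix $\theta>0$ and take $F$, $E_j$, $Z_j$, $Z_j'$ from Lemma \ref{lem:density}. Let $\zz_n=(z_{0,n},\dots,z_{m,n})$ be given by Lemma \ref{lem:transfer} for the pairs $(E_j,Z_j)$. The cell problem for $\Phi$ is a projection in a Hilbert space, and so its solution is linear in $\xi$. Thus there is a vector $\chi=(\chi^1,\dots,\chi^d)$ of correctors with
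\[
\av{a_b|\hat\xi+\xi\cdot\chi|_b^2}\le\Phi(\xi)+\theta|\xi|^2\qquad\text{for all }\xi\in\R^d.
\]
For $\zeta\in C_c^\infty(U;[0,1])$ we define
\[
y_n(x):=x+\eps\zeta(x)\chi(x/\eps),\qquad\psi_n(x):=F(y_n(x),\zz_n(x))+\gamma_n(x)-\gamma(x).
\]
By Lemma \ref{lem:density}(ii), $\psi_n\in\cA_n(\gamma_n)$. We use the bound $(h_b(\psi_n)-D_b)^+\le\min\{r_b,h_b(\psi_n)\}$.

Call $b\in\cB_n$ \emph{cut} if, for some $j$, the function $z_{j,n}$ is not constant on $b$ and $y_n(b)$ meets $Z_j'$. For large $n$, such a bond either has $x_b\in Z_j$ or is long. Hence
\begin{equation}\label{cut}
\limsup_n\sum_{b\text{ cut}}r_b\le\sum_j\limsup_n\lambda_n[z_{j,n}](Z_j)\le\cS(S(\psi)\setminus K)+\theta .
\end{equation}

If $b$ is not cut, then $F(y_n(x),\zz_n(x))=F(y_n(x),\zz_n(x_b))$ for all $x\in b$, by Lemma \ref{lem:density}(i). Put $\xi_b:=\nabla_yF(x_b,\zz_n(x_b))$. Taylor's formula gives
\[
|\psi_n|_b\le\eps\big|\hat\xi_b+\zeta(x_b)\,\xi_b\cdot\chi\big|_b+\eps|b|\big(\omega(\eps|b|)+o(1)\big)\le C\eps|b| ,
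\]
where $\omega$ is bounded with $\omega(0+)=0$ and $o(1)$ is uniform in $b$. Outside the negligible family $\{|b|/\ell_b>\eps^{-1/4}\}$ we have $s_b(\psi_n)\le C\eps^{1/4}$, and so $h_b(\psi_n)\le(1+o(1))\eps^{d-2}a_b|\psi_n|_b^2$. On that family, $h_b(\psi_n)\le C\eps^da_b|b|^2$. The functions $\nabla_yF(\cdot,\zz_n)$ AC-converge to $\nabla\psi'$. Expanding the square and using Lemma \ref{lem:av}, we obtain
\[
\limsup_n\sum_{b\text{ not cut}}h_b(\psi_n)\le\int_\Omega\av{a_b|\hat\xi+\zeta(x)\,\xi\cdot\chi|_b^2}\big|_{\xi=\nabla\psi'(x)}\dd x .
\]
As $\zeta\uparrow\one_U$, the right-hand side tends to a limit not exceeding $\cQ(\psi')+\theta\|\nabla\psi'\|_{L^2}^2\le(1+C\theta)(\cQ(\psi)+\theta)$. We add \eqref{cut} and let $\theta\to0$.
\end{proof}

\section{Examples and optimality}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(i) We have already seen that $\varphi$ is nondegenerate. Correctors are bounded, and each cell has only finitely many bonds of bounded diameter. Therefore finiteness of $\Phi(e_i)$ and $\varphi(e_i)$ for all $i$ implies (H2).

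(ii), (iii) The unbounded component is unique, and (H1)--(H3) hold. Here we use $2\kappa\le a+\kappa^2/a$. In case (ii), choose $c_0>0$ such that the open bonds with $\kappa_b\ge c_0$ are still supercritical. In case (iii), let $c_0$ be the common toughness. With probability tending to $1$, the cube $[-L,L]^d$ is crossed in the direction $e_1$ by at least $cL^{d-1}$ edge-disjoint paths of bonds with $\kappa_b\ge c_0$. For (ii) this is \cite[Theorem 7.68 and Lemma 11.22]{Gri}, and for (iii) it is contained in \cite[Theorem 1]{FM}.

Each crossing has at least $2L$ bonds. The expected number of bonds in the cube that belong to finite clusters of diameter at least $L$ is $o(L^d)$. So in expectation only $o(L^{d-1})$ of the crossings lie outside the unbounded component. Along each remaining crossing, $\hat e_1+\chi$ increases by at least $2L-2\|\chi\|_\infty$. Taking expectations, dividing by $(2L)^d$, and letting $L\to\infty$ gives $\varphi(e_1)\ge2^{1-d}c\,c_0>0$.

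The kernel of $\varphi$ is thus a proper subspace invariant under the symmetries of the cube, and hence trivial. In case (iii), averaging over translations and convexity show that $\R^d$-stationary correctors suffice in \eqref{cell}. The densities then inherit the rotation invariance of the law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Lemma \ref{lem:av} and Lemma \ref{lem:apriori}(i), (ii) use only (H1) and (H2). In particular, $\cE_n(t)=\cE_n(0)$ whenever $g$ does not depend on time.

(i) Let $\varphi(\nu)=0$ with $|\nu|=1$. Let $\Omega$ be a box with axis $\nu$ and end faces $\{x\cdot\nu=\pm2\}$, and let $U:=\Omega\cap\{|x\cdot\nu|<1\}$. Let $g$ be independent of time, with $g=0$ for $x\cdot\nu\le-1$ and $g=1$ for $x\cdot\nu\ge1$. Slicing in the direction $\nu$ shows that every coercive Griffith energy has positive infimum.

For a corrector $\chi$ and large $n$, the characteristic functions of the sets $\{x\cdot\nu+\eps\chi(x/\eps)>s\}$, $|s|<1/2$, satisfy the boundary condition. The average of their energies over $s$ is at most
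\[
\eps^d\sum_{\cB_n}\kappa_b\osc_b(\hat\nu+\chi)\to|\Omega|\av{\kappa_b\osc_b(\hat\nu+\chi)}.
\]
Taking the infimum over $\chi$ gives $\cE_n(0)\to0$.

(ii) Let $a=\kappa=1$, so that $\Phi(\xi)=|\xi|^2$ and $\varphi(\nu)=\sum_i|\nu_i|$. For $0<l<1$ take $\Omega=(-1,2)\times(0,1)^{d-1}$ and $U=(0,l)\times(0,1)^{d-1}$. Let $g(t)=0$ for $x_1\le0$ and $g(t)=\alpha(t)$ for $x_1\ge l$. A line in the direction $e_1$ contributes at least $1$ to the Griffith energy if it meets the crack, and at least $\alpha^2/l$ otherwise.

Suppose that $\eps^{1/2}R_n\ge c$. Let $l<c^2$, and let $\alpha$ increase from $0$ to $c$. Minimizers with values in $[0,c]$ never damage a bond, so $\mu_n\equiv0$. But an uncracked state is not globally stable at $\alpha=c$.

Suppose that $R_n\le C_1\eps^{1/2}$. Let $\alpha^2\equiv l/2$. By slicing, the initial state of a quasi-static crack evolution has elastic energy $1/2$. The conclusion of Theorem \ref{thm:main} would therefore give $\cE_n(0)-|\mu_n(0)|\to1/2$. This difference is the energy of the undamaged bonds that meet $U$. Each of them satisfies $|u_n(0)|_b\le C_1\eps$, so their total energy is at most $CC_1^2l+o(1)$. For small $l$ this is a contradiction.

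(iii) Let $(k_j)_{j\in\Z}$ be independent with $\mathbb P(k_j=k)=2^{-k}$ for $k\ge1$. For the bond $\{x,x+e_1\}$ put $k=k_{x_1}$ and
\[
(a_b,\kappa_b):=\begin{cases}(1,\,1/k)&\text{if $x_2$ is even,}\\(2^{-k}k^{-3},\,1)&\text{if $x_2$ is odd.}\end{cases}
\]
All other nearest-neighbor bonds have $a_b=\kappa_b=1$. The network is stationary and ergodic under $2\Z^d$. In each coordinate direction, at least half of the lattice lines have $a\equiv1$ and at least half have $\kappa\equiv1$. Hence $\Phi$ and $\varphi$ are nondegenerate. Since $\sum_k2^{-k}(2^kk^3)^{q/2-1}<\infty$ for $q<4$, we have $\av{a\ell^q}<\infty$.

By the Borel--Cantelli lemma, almost surely, for all large $k$ there is $j$ with $|j|\le2^{k-1}k^2$ and $k_j\ge k$. Take the data from (i) with $\nu=e_1$, and let $k$ be the largest integer with $\eps2^kk^2\le1$. The characteristic function of $\{x_1>\eps j\}$ satisfies the boundary condition. By \eqref{hbounds}, its energy is at most
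\[
C\big(k^{-1}+2^{-k}k^{-3}\eps^{-1}\big)\le C/k .
\]
Thus $\cE_n(0)\to0$, while the minimum of $\cE$ is positive.
\end{proof}

\begin{remark}[Convergence of crack sets on the triangular lattice]\label{rem:sigma}
In the model of \cite{FS}, $R_n=R$ is fixed, and the crack $K_n(t)$ consists of the segments joining midpoints of damaged springs within each triangle. These sets $\sigma$-converge to $K(t)$ in the sense of \cite{GP}.

Indeed, every subsequence has a further subsequence along which the functionals $v\mapsto\mathcal H^1((S(v)\setminus K_n(t))\cap A)$ on characteristic functions $\Gamma$-converge to $\int_{S(v)\cap A}h^-(x,\nu)\dd\mathcal H^1$, see \cite{GP}. Let $E$ be a Lipschitz set and let $A\Subset\Omega$ be open. Damaged springs have $D_b(t)\ge c\eps$, and so
\[
\int_{\partial E\cap A}h^-\dd\mathcal H^1\ge\mathcal H^1(\partial E\cap A)-C\mu(t)(\overline A).
\]
If $E\subset U$, we interpolate the functions $z_n$ of Lemma \ref{lem:transfer}, with $Z=\overline A$, so that they jump along segments joining midpoints. Undamaged springs have $r_b=\eps\kappa$, and we obtain
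\[
\int_{\partial E\cap A}h^-\dd\mathcal H^1\le C\,\mathcal H^1\big((\partial E\cap\overline A)\setminus K(t)\big).
\]
Rectifiable sets are covered, up to null sets, by countably many such boundaries, and for $K(t)\subset\overline U$ we can take $E\subset U$. Since $\mu(t)$ is concentrated on $K(t)$, it follows that $h^-=0$ almost everywhere on $K(t)$ and $h^-\ge1$ almost everywhere on $H\setminus K(t)$, for every rectifiable $H\subset\Omega$. This identifies $K(t)$ as the $\sigma$-limit.
\end{remark}

\end{document}
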